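\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\powf}{\mathcal{P}_\omega}
\newcommand{\To}{\Rightarrow}

\title{Correctness of determinization via predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klin and Rot that determinization
preserves the trace semantics defined by a forgetful logic. The modality that
resolves branching is a homomorphism from the algebra of predicates on a system
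to the algebra of predicates on its determinization, and the theorem follows by
initiality. One diagram covers both types of systems in the theorem. The
argument also applies to determinization rules that are not natural, such as the
usual one for alternating automata.
\end{abstract}

\section{Introduction}

Coalgebras~\cite{Rutten} describe many kinds of automata and transition systems
in a common language. A system with branching is typically a coalgebra for $TB$
or $BT$, where a monad $T$ accounts for the branching and a functor $B$ for the
observations. Its traces can be defined in at least two ways. One may
determinize the system, moving from a state space $X$ to $TX$, and observe the
result~\cite{SBBR,JSS}. Or one may regard traces as modal formulas and evaluate
them on $X$ itself, using a modality $\alpha$ that resolves the branching. The
second way is that of the \emph{forgetful logics} of Klin and Rot~\cite{KR}.

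The main theorem of their paper~\cite[Theorem~6.4]{KR} gives a one-step
condition under which the two ways agree. Their proof takes place in the
category of state spaces. It describes logical semantics as a twisted coalgebra
morphism into the object of theories, transports such morphisms along a
determinization by a diagram with four cells~\cite[Lemma~6.3]{KR}, and verifies
the premise of that lemma by two more diagrams with three cells each, one for
$TB$ and one for $BT$.

In this paper we prove the same theorem in the category of predicates, where the
semantics is defined in the first place. A system makes the predicates on its
states into an algebra, and so does its determinization. We show that
\emph{$\alpha_X$ is a homomorphism between these two algebras}. This changes the
proof in several respects:
\begin{itemize}
\item The three diagrams are replaced by a single row of squares, which serves
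for both $TB$ and $BT$. Each nontrivial square is one of the assumptions.
\item Formulas, theories and the semantic map do not occur in that diagram.
Twisted coalgebra morphisms and composition of morphisms of logics are not
needed, and the semantics enters only through uniqueness of homomorphisms out of
an initial algebra.
\item Once the assumptions are read as equations on predicates, neither the
monad laws nor naturality of the determinization rule is used. The proof
therefore gives more than the original statement.
\end{itemize}

\begin{example}
Take a non-deterministic automaton with states $X$. For $\varphi\subseteq X$,
let $\mathrm{pre}_a\varphi$ consist of the states with an $a$-successor in
$\varphi$, and let $\Diamond\varphi$ consist of the sets of states that meet
$\varphi$. In the powerset automaton, the $a$-successor of $V$ lies in
$\Diamond\varphi$ exactly when $V\in\Diamond\mathrm{pre}_a\varphi$. So
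$\Diamond$ commutes with backward steps, and it also takes the accepting states
to the accepting sets. Hence, if $\varphi$ is the set of states that accept a
word $w$, then $\Diamond\varphi$ is the set of subsets that accept $w$. Since
$\{x\}\in\Diamond\varphi$ iff $x\in\varphi$, the states $x$ and $\{x\}$ accept
the same language. Our proof is this argument in general form.
\end{example}

The ingredients are known. The framework and the statement come from~\cite{KR},
and the identity $s_\theta=\alpha_X\circ s$ that we reach is the transpose of an
identity reached there. Translating the assumptions is an instance of the
calculus of mates~\cite{KS}, and the final step is the fusion law for initial
algebras~\cite{MFP}. Twisted coalgebra morphisms go back to~\cite{PMW}, and the
one-step condition is also studied in~\cite{Cirstea}. The closest later work is
that of Rot, Jacobs and Levy~\cite{RJL}, who compare logical and Eilenberg-Moore
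trace semantics by means of corecursive algebras. The Eilenberg-Moore side of
their comparison assumes a distributive law and a final coalgebra, and the
theorem considered here assumes neither. In~\cite{BGK}, again with a
distributive law, predicates on $X$ are identified with algebra morphisms out of
$TX$ in order to interpret logics on determinized systems. We know of no proof
of the theorem in its full generality besides that of Klin and Rot.

Our contribution is the proof in Section~\ref{sec:det}, which relies only on the
definitions and the short calculations in Sections~\ref{sec:prelim}
and~\ref{sec:forgetful}. In Section~\ref{sec:iso} we note that the theorem on
canonical determinization~\cite[Theorem~7.1]{KR} fits the same pattern.

\section{Preliminaries}\label{sec:prelim}

Our notation follows~\cite{KR}.

\subsection{Contravariant adjunctions}

Fix categories $\C$, $\D$ and contravariant functors $F\colon\C\to\D$ and
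$G\colon\D\to\C$ with a natural bijection $\C(Y,G\Psi)\cong\D(\Psi,FY)$. We call
it transposition and write it $(-)^\flat$ in both directions. One may think of
$FY$ as the predicates on $Y$. Naturality of the bijection says that
\begin{equation}\label{eq:transpose}
  (Gh\circ u\circ g)^\flat = Fg\circ u^\flat\circ h
\end{equation}
for $g\colon Y'\to Y$, $u\colon Y\to G\Psi$ and $h\colon\Psi'\to\Psi$. The maps
$\iota_Y\colon Y\to GFY$ and $\epsilon_\Psi\colon\Psi\to FG\Psi$ are the
transposes of identities. In particular $u^\flat=Fu\circ\epsilon_\Psi$.

\subsection{Coalgebraic modal logic}

A \emph{logic} for a functor $H\colon\C\to\C$, with syntax $L\colon\D\to\D$, is
a natural transformation $\delta\colon LF\To FH$. It assigns to a coalgebra
$f\colon X\to HX$ the $L$-algebra
\[
  Ff\circ\delta_X\colon LFX\to FX,
\]
which we call \emph{the algebra of $f$}. Whenever we speak of semantics, $L$ is
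assumed to have an initial algebra $a\colon L\Phi\to\Phi$. If $s\colon\Phi\to FX$
is the unique homomorphism into the algebra of $f$, then
$s^\flat\colon X\to G\Phi$ is the \emph{semantics} of $\delta$ on $f$.

The \emph{mate} $\delta^\flat\colon HG\To GL$ of $\delta$ has components
$\delta^\flat_\Psi=(\delta_{G\Psi}\circ L\epsilon_\Psi)^\flat$. For any
$u\colon Y\to G\Psi$, equation~\eqref{eq:transpose} and naturality of $\delta$
give
\begin{equation}\label{eq:mate}
  (\delta^\flat_\Psi\circ Hu)^\flat
  = FHu\circ\delta_{G\Psi}\circ L\epsilon_\Psi
  = \delta_Y\circ L(u^\flat).
\end{equation}

\section{Forgetful logics for monads}\label{sec:forgetful}

Let $(T,\eta,\mu)$ be a monad on $\C$, and let $B$ and $K$ be endofunctors on
$\C$. Consider logics
\[
  \alpha\colon F\To FT,\qquad \rho\colon LF\To FB,\qquad \theta\colon LF\To FK,
\]
where the syntax of $\alpha$ is the identity functor. The \emph{forgetful
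logics} for $TB$ and for $BT$ are, respectively,
\[
  \alpha\circledcirc\rho=\alpha B\circ\rho
  \qquad\text{and}\qquad
  \rho\circledcirc\alpha=\rho T\circ L\alpha.
\]
The mate $\alpha^\flat\colon TG\To G$ is an \emph{action} if
\begin{equation}\label{eq:action}
  \alpha^\flat\circ\eta G=\id
  \qquad\text{and}\qquad
  \alpha^\flat\circ\mu G=\alpha^\flat\circ T\alpha^\flat.
\end{equation}
The one-step condition on a natural transformation $\kappa\colon TB\To KT$ is
\begin{equation}\label{eq:onestep}
  \theta^\flat\circ K\alpha^\flat\circ\kappa G=\alpha^\flat L\circ T\rho^\flat.
\end{equation}
These conditions are customarily stated for mates, and we begin by reading them
on predicates. The translation is routine: (U) and (M) below are the Kleisli-law
form of an action~\cite[Section~2]{RJL}, and (K) is the form in which morphisms
of logics are first defined in~\cite{KR}. We include it for completeness.

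\begin{lemma}\label{lem:translate}
If~\eqref{eq:action} and~\eqref{eq:onestep} hold then, for every object $Y$
of $\C$:
\begin{align}
  F\eta_Y\circ\alpha_Y &= \id, \tag{U}\\
  F\mu_Y\circ\alpha_Y &= \alpha_{TY}\circ\alpha_Y, \tag{M}\\
  F\kappa_Y\circ\theta_{TY}\circ L\alpha_Y &= \alpha_{BY}\circ\rho_Y. \tag{K}
\end{align}
\end{lemma}
\begin{proof}
Put $u=\iota_Y$ and $v=\alpha^\flat_{FY}\circ Tu$, so that $u^\flat=\id$ and,
by~\eqref{eq:mate}, $v^\flat=\alpha_Y$. Take the three assumed equations at the
object $FY$ and precompose them with $u$, $TTu$ and $TBu$ respectively. By
naturality of $\eta$, $\mu$ and $\kappa$ they become
\[
  v\circ\eta_Y=u,\qquad
  v\circ\mu_Y=\alpha^\flat_{FY}\circ Tv,\qquad
  \theta^\flat_{FY}\circ Kv\circ\kappa_Y
     =\alpha^\flat_{LFY}\circ T(\rho^\flat_{FY}\circ Bu).
\]
By~\eqref{eq:transpose} and~\eqref{eq:mate}, their transposes are (U), (M)
and (K).
\end{proof}

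\section{Determinization}\label{sec:det}

The \emph{determinization} of a coalgebra $f$ along $\kappa$ is the
$K$-coalgebra $d\colon TX\to KTX$ given by
\begin{align*}
  d&=\kappa_X\circ\mu_{BX}\circ Tf &&\text{if } f\colon X\to TBX,\\
  d&=K\mu_X\circ\kappa_{TX}\circ Tf &&\text{if } f\colon X\to BTX.
\end{align*}
We compare the semantics of $f$ and $d$ by the fusion law, in the following
form.

\begin{lemma}\label{lem:fusion}
Let $f$ and $d$ be coalgebras with carriers $X$ and $Z$, and let $s^\flat$ and
$t^\flat$ be their semantics under two logics with the same syntax. Suppose that
$j\colon FX\to FZ$ is a homomorphism from the algebra of $f$ to the algebra of
$d$, and that $Fe\circ j=\id$ for some $e\colon X\to Z$. Then
$s^\flat=t^\flat\circ e$.
\end{lemma}
\begin{proof}
Initiality gives $t=j\circ s$. Hence $s=Fe\circ t$, which transposes to the
claim.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.4]{KR}}]\label{thm:main}
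Assume:
\begin{itemize}
\item a monad $(T,\eta,\mu)$;
\item logics $\alpha\colon F\To FT$, $\rho\colon LF\To FB$ and
$\theta\colon LF\To FK$, where $\alpha^\flat$ is an action;
\item a natural transformation $\kappa\colon TB\To KT$
satisfying~\eqref{eq:onestep}.
\end{itemize}
Let $s^\flat$ be the semantics of $\alpha\circledcirc\rho$ on a coalgebra
$f\colon X\to TBX$, or of $\rho\circledcirc\alpha$ on a coalgebra
$f\colon X\to BTX$. Let $s^\flat_\theta$ be the semantics of $\theta$ on the
determinization $d$ of $f$. Then $s^\flat=s^\flat_\theta\circ\eta_X$.
\end{theorem}
\begin{proof}
Write $f\colon X\to HX$, and read off an object $Y$ and four maps from the
table:
\[
\begin{array}{c|ccccc}
 H & Y & p\colon FX\to FY & m\colon TY\to TX
       & q\colon FBY\to FHX & n\colon THX\to TBY\\ \hline
 TB & X  & \id      & \id   & \alpha_{BX} & \mu_{BX}\\
 BT & TX & \alpha_X & \mu_X & \id         & \id
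\end{array}
\]
In either case $d=Km\circ\kappa_Y\circ n\circ Tf$. Consider the diagram:
\[
\xymatrix@C=1.55cm@R=1.1cm{
 LFX \ar[r]^-{Lp} \ar[d]_{L\alpha_X}
 & LFY \ar[r]^-{\rho_Y} \ar[d]_{L\alpha_Y}
 & FBY \ar[r]^-{q} \ar[d]^{\alpha_{BY}}
 & FHX \ar[r]^-{Ff} \ar[d]^{\alpha_{HX}}
 & FX \ar[d]^{\alpha_X}\\
 LFTX \ar[r]_-{LFm}
 & LFTY \ar[r]_-{F\kappa_Y\circ\theta_{TY}}
 & FTBY \ar[r]_-{Fn}
 & FTHX \ar[r]_-{FTf}
 & FTX
}
\]
The second square is (K) and the fourth is naturality of $\alpha$. Of the first
and the third, one is trivial and the other is (M), under $L$ in the case of the
first. The top row is the algebra of $f$. The bottom row is the algebra
$Fd\circ\theta_{TX}$ of $d$, because $\theta_{TY}\circ LFm=FKm\circ\theta_{TX}$
by naturality of $\theta$. So $\alpha_X$ is a homomorphism between the two, and
by (U) Lemma~\ref{lem:fusion} applies with $j=\alpha_X$ and $e=\eta_X$.
\end{proof}

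Correctness of determinization, in the sense of~\cite[Definition~6.2]{KR},
follows as it does there. A logic is \emph{expressive} if its semantics on every
coalgebra is a coalgebra homomorphism followed by a mono.

\begin{corollary}[{\cite[Corollary~6.5]{KR}}]
In the situation of Theorem~\ref{thm:main}, $s^\flat$ factors through
$h\circ\eta_X$ for every $K$-coalgebra homomorphism $h$ out of $(TX,d)$. If
$\theta$ is expressive, then $s^\flat=i\circ h\circ\eta_X$ for some such $h$ and
some mono $i$.
\end{corollary}
\begin{proof}
Let $h\colon(TX,d)\to(Z,z)$ be a homomorphism, and let $t^\flat$ be the
semantics of $\theta$ on $z$. By naturality of $\theta$, the map $Fh$ is a
homomorphism from the algebra of $z$ to that of $d$. Thus $s_\theta=Fh\circ t$,
and $s^\flat=t^\flat\circ h\circ\eta_X$ by the theorem. For the second claim,
factor $s^\flat_\theta$ using expressiveness.
\end{proof}

\begin{remark}\label{rem:nonnatural}
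The proof of Theorem~\ref{thm:main} uses nothing about $\eta$, $\mu$ and
$\kappa$ except (U), (M) and (K). The conclusion therefore holds for any functor
$T$ and \emph{any families of maps} $\eta_Y$, $\mu_Y$, $\kappa_Y$ that satisfy
these three equations. Here it matters that they are stated on predicates.
Equation~\eqref{eq:onestep} constrains $\kappa$ only at objects $G\Psi$, and the
original proof needs naturality to carry it along $s^\flat$ to the states of the
system.
\end{remark}

\begin{example}[Alternating automata]
Let $\C=\D=\Set$ and $F=G=2^-$, with predicates viewed as subsets. Let $T$ be
the finite powerset monad $\powf$, and put $BY=KY=2\times(\powf Y)^A$ and
$L\Psi=1+A\times\Psi$, so that $\Phi=A^*$. Take $\theta=\rho$ and
\begin{gather*}
  \alpha_Y(\varphi)=\{V\mid V\subseteq\varphi\},\\
  \rho_Y(*)=\{(o,t)\mid o=1\},\qquad
  \rho_Y(b,\varphi)=\{(o,t)\mid t(b)\cap\varphi\neq\emptyset\}\quad(b\in A).
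\end{gather*}
Then $BT$-coalgebras are alternating automata, $K$-coalgebras are
non-deterministic automata, and the semantics of $\rho\circledcirc\alpha$ and of
$\theta$ give the accepted languages. Equations (U) and (M) say that
$\{y\}\subseteq\varphi$ iff $y\in\varphi$, and that a union is contained in
$\varphi$ iff each of its members is.

For $S\in\powf\powf Y$, let $\chi_Y(S)$ be the set of images of choice functions
on $S$, and define
\[
  \kappa_Y(W)=\Bigl(\,\textstyle\bigwedge_{(o,t)\in W}o,\;\;
     b\mapsto\chi_Y\bigl(\{t(b)\mid(o,t)\in W\}\bigr)\Bigr).
\]
At $*$, both sides of (K) consist of the sets $W$ in which every output is $1$.
At $(b,\varphi)$, equation (K) says that some choice function on the finite
family $\{t(b)\mid(o,t)\in W\}$ has its image in $\varphi$ iff every member of
the family meets $\varphi$, which is true. By Remark~\ref{rem:nonnatural},
determinization along $\kappa$ preserves languages.

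This fact is classical, but it lies outside the original theorem, since $\chi$
is not natural by a counterexample of Winter~\cite[Example~6.8]{KR}. For that
reason Klin and Rot replace $\chi$ by a natural transformation that produces
more successors, later recognized as a weak distributive law~\cite{GP}. With the
present proof, preservation of languages needs no such replacement. We do not
claim that the construction from $\chi$ is functorial, which their definition of
a determinization procedure also requires.
\end{example}

\section{Logics whose mates are isomorphisms}\label{sec:iso}

Suppose now that $\rho^\flat\colon BG\To GL$ is invertible. Then every
$L$-algebra $r\colon L\Psi\to\Psi$ yields a $B$-coalgebra
$\hat Gr=(\rho^\flat_\Psi)^{-1}\circ Gr$ on $G\Psi$. If $r$ is the algebra of a
coalgebra $f$, then $\hat Gr$ is the \emph{canonical determinization} of $f$.
Its correctness already has a short proof in~\cite{KR}, based on a lifted
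adjunction from~\cite{HJ,JSS}. We show that it is another instance of
Lemma~\ref{lem:fusion}, proving that adjunction along the way. The statement
in~\cite{KR} is the case $\delta=\alpha\circledcirc\rho$ or
$\delta=\rho\circledcirc\alpha$ of the following.

\begin{theorem}[{\cite[Theorem~7.1]{KR}}]
Let $\rho^\flat$ be invertible. Let $s^\flat$ be the semantics of any logic
$\delta\colon LF\To FH$ on a coalgebra $f\colon X\to HX$, and let $r$ be the
algebra of $f$. Then $\hat Ga$ is a final $B$-coalgebra, and
$s^\flat=h\circ\iota_X$ for the unique homomorphism $h\colon\hat Gr\to\hat Ga$.
\end{theorem}
\begin{proof}
Take a $B$-coalgebra $(Y,g)$, an $L$-algebra $(\Psi,c)$ and a map
$u\colon Y\to G\Psi$. By~\eqref{eq:transpose} and~\eqref{eq:mate},
\[
  Gc\circ u=\rho^\flat_\Psi\circ Bu\circ g
  \quad\iff\quad
  u^\flat\circ c=Fg\circ\rho_Y\circ L(u^\flat).
\]
That is, $u$ is a homomorphism from $g$ to $\hat Gc$ iff $u^\flat$ is a
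homomorphism from $c$ to the algebra of $g$. For $c=a$, this shows that
$\hat Ga$ is final and that the homomorphism into it is the semantics of $\rho$.
For $c=r$, $g=\hat Gr$ and $u=\id$, it shows that $\epsilon_{FX}$ is a
homomorphism from $r$ to the algebra of $\hat Gr$. Since
$F\iota_X\circ\epsilon_{FX}=\iota_X^\flat=\id$, Lemma~\ref{lem:fusion} applies
with $j=\epsilon_{FX}$ and $e=\iota_X$.
\end{proof}

\end{document}
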